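\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,natbib}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\def\Prob{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cI{\mathcal{I}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\cQ{\mathcal{Q}}
\def\bt{{\bm{\theta}}}
\def\bv{{\bm{\vartheta}}}
\def\bT{\bm{\Theta}}
\def\ind{\mathbf{1}}

\title{Inference for overparametrized hierarchical Archimedean\\ copulas without regularity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A node of a hierarchical Archimedean copula (HAC) is redundant when its parameter equals that of its parent. Perreault, Tang, Pan and Reid (2024) gave a Gaussian representation for likelihood ratio tests of such equalities, under regularity conditions. We obtain the limit of the maximum likelihood estimators and of the likelihood ratio without any such condition, for Clayton, Frank, Gumbel and Joe HACs with any tree, any true parameter and any structural hypothesis, and under local alternatives. The Gaussian representation always holds for Frank generators, and holds for Clayton generators below an explicit threshold. At every other overparametrized model, including every Gumbel and Joe model, the Fisher information is infinite. Each offending node is then estimated faster than $\sqrt n$ and contributes an independent Gaussian or Poisson term to the limit. For Gumbel and Joe generators the null limit depends only on the tree, the hypothesis and the set of redundant nodes, and it is unchanged when the margins are estimated by ranks.
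\end{abstract}

\section{Introduction}

Hierarchical Archimedean copulas (HACs), introduced by \citet{Joe:1997}, describe dependence by a tree with one parameter per node. A fitted tree may have more nodes than the data require. Testing whether a node can be removed is a boundary problem, because the parameter of a node cannot fall below that of its parent.

Theorem~1 of \citet{PTPR:2024} represents the limit of the likelihood ratio statistic through projections of a Gaussian vector onto cones, in the manner of \citet{Chernoff:1954} and \citet{Self/Liang:1987}. It assumes known margins, consistent maximum likelihood estimators (MLEs), differentiability in quadratic mean, a non-singular Fisher information, and a square integrable Lipschitz constant for the log-density. Recent general results on boundary problems, such as \citet{Ekvall:2026} and \citet{Lee:2026}, also rest on Gaussian limits.

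Our main result, Theorem~\ref{thm:main}, gives the limit with none of these regularity conditions, over the whole parameter space of the four families studied by \citet{PTPR:2024}. Theorem~\ref{thm:ranks} also removes the assumption of known margins. The conditions turn out to be often false, and the limit then changes. For example, take a Gumbel HAC with tree $\{\{1,\dots,m\},m+1\}$ and equal parameters. The difference between the two parameters is estimated at rate $(n\ln n)^{1/2}$ if $m=2$ and $n^{1-1/m}$ if $m\geqslant3$. The limit of the likelihood ratio statistic is positive with probability $1/m$, whereas the Gaussian representation gives $1/2$.

Infinite information on a boundary is known in simpler models. \citet{Tawn:1988} found it, with the rate $(n\ln n)^{1/2}$, for the bivariate Gumbel copula at independence; see also \citet{Tawn:1990} for multivariate logistic models. \citet{BMX:2024} study a single mixing proportion whose score has tail index $\alpha$. They show that its MLE is positive with limiting probability $1-1/\alpha$, and find the conditional limit of the likelihood ratio when $\alpha=1$. Poisson limit experiments are treated in general by \citet{JMS:1985}.

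\subsection{Hierarchical Archimedean copulas}

We consider the following generators $\psi_\theta$, $\theta\in\Theta$, with inverses $\phi_\theta$:
\begin{center}
\begin{tabular}{lll}
\toprule
Family & $\psi_\theta(t)$ & $\Theta$\\
\midrule
Clayton & $(1+t)^{-1/\theta}$ & $(0,\infty)$\\
Frank & $-\theta^{-1}\ln\{1-(1-e^{-\theta})e^{-t}\}$ & $(0,\infty)$\\
Gumbel & $\exp(-t^{1/\theta})$ & $[1,\infty)$\\
Joe & $1-(1-e^{-t})^{1/\theta}$ & $[1,\infty)$\\
\bottomrule
\end{tabular}
\end{center}
Fix a tree with root $0$, leaves labelled $1,\dots,d$, and a set $\cI$ of $p$ non-leaf nodes, each with at least two children. Write $\bar v$ for the parent of $v$ and $D_v$ for the set of leaves at or below $v$. Set $C^j(\bm u)=u_j$ for a leaf $j$, and
\[
C^v(\bm u)=\psi_{\theta_v}\Big[\sum\nolimits_{w:\,\bar w=v}\phi_{\theta_v}\{C^w(\bm u)\}\Big],\qquad v\in\cI .
\]
Then $C_\bt=C^0$ is a copula, with density $c_\bt$, for every $\bt$ in
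$\bT=\{\bt\in\Theta^{\cI}:\theta_{\bar v}\leqslant\theta_v\text{ for }v\neq0\}$.
We use as coordinates the \emph{gaps} $\varepsilon_v=\theta_v-\theta_{\bar v}$ for $v\ne0$ and $\varepsilon_0=\theta_0-\inf\Theta$. A node $v\neq0$ with $\varepsilon_v=0$ can be collapsed into its parent. For Gumbel and Joe generators, $\varepsilon_0=0$ means that the branches of the root are independent.

\subsection{Objectives and paper organization}

A structural hypothesis is specified by a collection $\mathcal S$ of subsets of $\cI$:
\[
H_\circ:\bv\in\bT_\circ=\bigcup\nolimits_{S\in\mathcal S}\{\bt\in\bT:\varepsilon_v=0\text{ for all }v\in S\}
\quad\text{against}\quad H_\bullet:\bv\in\bT .
\]
This covers all unions and intersections of node collapses. Given observations $\bm U_1,\dots,\bm U_n$, let $\hat\bt_\circ$ and $\hat\bt_\bullet$ be global maximizers of $\ell_n(\bt)=\sum_i\ln c_\bt(\bm U_i)$ over $\bT_\circ$ and $\bT$. Our objective is the joint limit of these estimators and of
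\[
L_n=2\{\ell_n(\hat\bt_\bullet)-\ell_n(\hat\bt_\circ)\}.
\]

In \S\ref{sec:ass} we state the framework and determine the tails of the score. In \S\ref{sec:tests} we give the main result and its consequences for the null distribution, local power, nuisance parameters and unknown margins. Limitations are discussed in \S\ref{sec:disc}. All proofs are in Appendix~\ref{app:proofs}. The symbol $\rightsquigarrow$ denotes convergence in distribution.

\section{Assumptions}\label{sec:ass}

Our only assumption specifies the model.

\begin{assumption}\label{ass}
All generators belong to one of the four families above, the tree is fixed, the observations are independent and identically distributed, and $\bv$ is a point of $\bT_\circ$.
\end{assumption}

Call a node \emph{tied} if its gap is zero at $\bv$, and let $\cT$ be the set of tied nodes. For $v\in\cT$, let $m_v\geqslant2$ be the number of children of $v$ once all tied nodes strictly below $v$ have been collapsed. Define the \emph{index} of $v\in\cI$ by
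\begin{equation}\label{eq:alpha}
\alpha_v=\begin{cases}
m_v/(m_v-1)&\text{if $v\in\cT$, for Gumbel and Joe generators},\\
(m_v+1/\vartheta_v)/(m_v-1)&\text{if $v\in\cT$, for Clayton generators},\\
\infty&\text{otherwise}.
\end{cases}
\end{equation}
Let $\bm s=(s_v)_{v\in\cI}$ be the score at $\bv$, where $s_v=\partial\ln c_\bt/\partial\varepsilon_v$. Unless stated otherwise, functions of $\bm u$ inside probabilities and expectations are evaluated at $\bm U\sim C_\bv$.

\begin{proposition}\label{prop:score}
Under Assumption~\ref{ass}, the $s_v$ are integrable, centered and linearly independent.
\begin{enumerate}
\item[(i)] If $\alpha_v=\infty$, then $s_v$ has moments of all orders.
\item[(ii)] If $\alpha_v<\infty$, then the negative part of $s_v$ has moments of all orders, and there is $\sigma_v\in(0,\infty)$ such that $\Prob(s_v>x)\sim\sigma_vx^{-\alpha_v}$ as $x\to\infty$.
\item[(iii)] If $v\neq w$ have finite indices, then $\Prob(s_v>x,\,s_w>y)=o(x^{-\alpha_v}+y^{-\alpha_w})$ as $x,y\to\infty$.
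\end{enumerate}
\end{proposition}

For Gumbel and Joe generators, $s_v$ is large when all the variables below $v$ are close to one and the others are moderate. For Clayton generators, it is large when the variables below $v$ are moderate and all the others are close to zero. Different nodes correspond to different regions, which explains (iii).

\section{Likelihood ratio tests}\label{sec:tests}

\subsection{Test via the asymptotic distribution of $L_n$}

Split $\cI$ into $\cI_>$, $\cI_=$ and $\cI_<$ according to whether $\alpha_v>2$, $\alpha_v=2$ or $\alpha_v<2$. Let $\bm R_n$ be the diagonal matrix with entries
\[
r_{nv}=n^{1/2}\ \ (v\in\cI_>),\qquad r_{nv}=(\sigma_vn\ln n)^{1/2}\ \ (v\in\cI_=),\qquad r_{nv}=(\sigma_vn)^{1/\alpha_v}\ \ (v\in\cI_<).
\]
Write $\bm e=\bm e(\bt)$ for the vector of gaps of $\bt$ minus that of $\bv$, and put $\mathcal S_\bv=\{S\in\mathcal S:S\subseteq\cT\}$. The local parameter spaces are
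\[
\cA=\{\bm z\in\mathbb R^{\cI}:z_v\geqslant0\text{ for }v\in\cT\},\qquad
\cA_\circ=\bigcup\nolimits_{S\in\mathcal S_\bv}\{\bm z\in\cA:z_v=0\text{ for }v\in S\}.
\]
Let $\bm J$ be block diagonal, with entries $\E(s_vs_w)$ on $\cI_>$, the identity on $\cI_=$, and zero on $\cI_<$. Fix $\bm h\in\cA$; the null corresponds to $\bm h=\bm0$. Let $\bm G\sim\mathcal N(\bm J\bm h,\bm J)$. For $v\in\cI_<$, put $\nu_v(dx)=\alpha_vx^{-\alpha_v-1}dx$ and let $X_{v1}>X_{v2}>\cdots$ be a Poisson process on $(0,\infty)$ with intensity $(1+h_vx)\nu_v(dx)$. Take $\bm G$ and these processes mutually independent. For $\bm z\in\cA$, define
\begin{gather}
\Lambda(\bm z)=\bm z^\top\bm G-\tfrac12\bm z^\top\bm J\bm z+\sum\nolimits_{v\in\cI_<}\Lambda_v(z_v),\label{eq:Lambda}\\
\Lambda_v(z)=\lim_{\eta\downarrow0}\Big\{\sum\nolimits_{l:\,X_{vl}>\eta}\ln(1+zX_{vl})-z\int_\eta^\infty x\,\nu_v(dx)\Big\}.\label{eq:Lambdav}
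\end{gather}
The limit exists almost surely because $\int\min(x,x^2)\,\nu_v(dx)<\infty$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, let the observations have copula $C_{\bv_n}$, where $\bv_n\in\bT$ and $\bm R_n\bm e(\bv_n)\to\bm h$. Then $\hat\bt_\bullet$ and $\hat\bt_\circ$ exist with probability tending to one. Almost surely, $\Lambda$ has unique maximizers $\bm Z_\bullet$ over $\cA$ and $\bm Z_\circ$ over $\cA_\circ$, and
\[
\big(\bm R_n\bm e(\hat\bt_\bullet),\ \bm R_n\bm e(\hat\bt_\circ),\ L_n\big)\rightsquigarrow(\bm Z_\bullet,\ \bm Z_\circ,\ L_\infty),
\qquad L_\infty=2\{\Lambda(\bm Z_\bullet)-\Lambda(\bm Z_\circ)\}.
\]
\end{theorem}

The first consequence delimits the Gaussian theory.

\begin{corollary}\label{cor:regular}
The Fisher information at $\bv$ is finite if and only if no node is tied, or the generators are Frank, or the generators are Clayton and $(m_v-2)\vartheta_v<1$ for all $v\in\cT$. In these cases it is non-singular and the conclusion of Theorem~1 of \citet{PTPR:2024} holds. In all other cases the hypotheses of that theorem fail.
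\end{corollary}

To describe the other cases, let $\cQ_\alpha$, $1<\alpha<2$, be the law of $2\sup_{z\geqslant0}\Lambda_v(z)$ when $\alpha_v=\alpha$ and $h_v=0$. Let $\cQ_2$ be the mixture $\frac12\chi^2_0+\frac12\chi^2_1$. The next lemma allows critical values to be computed by Laplace inversion. The mass at zero is the classical probability that a totally skewed stable variable is negative, as in \citet{BMX:2024}.

\begin{lemma}\label{lem:Q}
Let $Q\sim\cQ_\alpha$ with $1<\alpha<2$. Then $\Prob(Q=0)=1/\alpha$ and $Q$ has no other atom. For $\lambda>0$,
$\E e^{-\lambda Q/2}=\lambda/(\alpha x_\lambda)$,
where $x_\lambda$ is the smallest positive zero of Kummer's function ${}_1F_1(-\alpha;\lambda;\cdot)$.
\end{lemma}

\begin{corollary}\label{cor:pivot}
Suppose that $\alpha_v\leqslant2$ whenever $v\in S\in\mathcal S_\bv$, which always holds for Gumbel and Joe generators. Then, for $\bm h=\bm0$,
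\[
L_\infty=\min_{S\in\mathcal S_\bv}\sum_{v\in S}Q_v,\qquad\text{with independent }Q_v\sim\cQ_{\alpha_v}.
\]
\end{corollary}

No information matrix enters this limit. For a Gumbel or Joe HAC with tree $\{\{1,2\},\{3,4\}\}$ and three equal parameters, the test for collapsing both children has limit $\frac14\chi^2_0+\frac12\chi^2_1+\frac14\chi^2_2$. The test for collapsing at least one child has as limit the minimum of two independent $\cQ_2$ variables.

\begin{corollary}\label{cor:two}
Consider a HAC with parameters $\inf\Theta<\vartheta_0\leqslant\vartheta_1$ whose lower node has $m$ leaves. Under $H_\circ:\vartheta_0=\vartheta_1$, we have $L_\infty\sim\cQ_{\min(\alpha_1,2)}$. In particular,
\[
\Prob(L_\infty>0)=\begin{cases}1/2&\text{(Frank)},\\
\min\{1/2,\ (1+\vartheta_0)/(1+m\vartheta_0)\}&\text{(Clayton)},\\
1/m&\text{(Gumbel and Joe)}.\end{cases}
\]
\end{corollary}

\subsection{Power under local alternatives}

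Consider $H_\circ:\varepsilon_v=0$ with $\alpha_v\leqslant2$. By Theorem~\ref{thm:main}, the limiting power depends on $\bm h$ only through $h_v$. Increasing $h_v$ shifts $G_v$ or adds points to the Poisson process, so the power increases, and it tends to one as $h_v\to\infty$. No test has non-trivial limiting power when $\bm R_n\bm e(\bv_n)\to\bm0$, since the proof shows that $\ell_n(\bv_n)-\ell_n(\bv)\to0$ in probability.

The smallest detectable gap is therefore of order $1/r_{nv}$. For Gumbel and Joe generators this is $(n\ln n)^{-1/2}$ if $m_v=2$ and $n^{-1+1/m_v}$ otherwise. Local power curves for these families should be drawn on this scale, which is finer than $n^{-1/2}$.

\subsection{Nuisance parameters}

In Corollary~\ref{cor:pivot}, tied nuisance nodes affect the limit only through the integers $m_v$. For example, suppose that we test the collapse of the middle node of $\{\{\{1,2\},3\},4\}$ in a Gumbel HAC. The limit is $\cQ_{3/2}$ if the lowest node is tied, and $\cQ_2$ if it is not.

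Since $\bm e(\hat\bt_\bullet)=O_P(n^{-1/2})$, the set of nodes with estimated gap below $n^{-1/4}$ equals $\cT$ with probability tending to one. Using this set in Corollary~\ref{cor:pivot} gives, for Gumbel and Joe generators, a test of any structural hypothesis that is asymptotically valid at every point of the null.

\subsection{Unknown margins}

When the margins are continuous but unknown, $U_{ij}$ is replaced by $\hat U_{ij}$, its rank among $U_{1j},\dots,U_{nj}$ divided by $n+1$ \citep{GGR:1995}. Put $\zeta_v=0$ for $v\notin\cI_>$, and
\[
\zeta_v(\bm u)=\sum_{j=1}^d\int\big(\ind\{u_j\leqslant u^*_j\}-u^*_j\big)\frac{\partial s_v}{\partial u_j}(\bm u^*)\,c_\bv(\bm u^*)\,d\bm u^*,\qquad v\in\cI_> .
\]

\begin{theorem}\label{thm:ranks}
Let $\ell_n$ be computed from $\hat{\bm U}_1,\dots,\hat{\bm U}_n$. Then Theorem~\ref{thm:main} holds with $\bm G$ replaced by $\bm G+\bm G'$, where $\bm G'\sim\mathcal N(\bm0,\E\,\bm\zeta\bm\zeta^\top)$ is independent of $\bm G$ and of the Poisson processes. In particular, Corollary~\ref{cor:pivot} holds unchanged.
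\end{theorem}

\section{Discussion}\label{sec:disc}

The behaviour of the likelihood at a redundant node is governed by the index \eqref{eq:alpha}. When $m_v=2$ the index is at least two in all four families, and the two-parameter test keeps its usual null limit even if the information is infinite. The simulations of \citet{PTPR:2024} only collapse nodes with two leaves, so the accurate levels found there do not conflict with our results.

Our results concern a fixed tree, a single generator family, and local neighbourhoods of a fixed parameter. We do not claim that the level is controlled uniformly over the null. We have also not determined whether $\cQ_\alpha$ is stochastically smaller than $\cQ_2$, which would make the usual critical values conservative at every level.

\appendix
\numberwithin{equation}{section}
\section{Proofs}\label{app:proofs}

We write $\lesssim$ for an inequality up to a constant factor, and $K$ for constants; both may depend on the model and on $\bv$. The function
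\[
\cL(\bm u)=1-\sum\nolimits_j\ln\{u_j(1-u_j)\}
\]
has moments of all orders under any copula. Let $\partial_B=\prod_{j\in B}\partial/\partial u_j$, let $\tilde\partial_j=u_j(1-u_j)\,\partial/\partial u_j$ be the derivative in $\operatorname{logit}u_j$, and let $\partial_\bt^k$ be any partial derivative of order $k$ in the gaps. Put
\[
t_v=\phi_{\theta_v}(C^v),\qquad g_v=\phi_{\theta_{\bar v}}\circ\psi_{\theta_v},\qquad a_v=\theta_{\bar v}/\theta_v,\qquad a_0=1/\theta_0 .
\]
Set $\gamma=1$ for Clayton generators and $\gamma=0$ otherwise.

We use the frailty representation of \citet{McNeil:2008} and \citet{Hofert:2011}. Each $g_v'$ is completely monotone, and there are positive variables $(V_v)_{v\in\cI}$, Markov along the tree, such that $\E e^{-tV_v}=\psi_{\theta_v}(t)$ and $\E(e^{-tV_v}\mid V_{\bar v})=e^{-V_{\bar v}g_v(t)}$. Given these variables, the $U_j$ are independent with distribution functions $\exp\{-V_{\bar j}\phi_{\theta_{\bar j}}(u)\}$. For Clayton generators $V_v$ is gamma with shape $1/\theta_v$ and unit scale. For Joe generators $V_v\geqslant1$.

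\subsection{Bounds on the density}

\begin{lemma}\label{lem:dens}
There is a smooth positive function $W$ on $(0,1)^d$ such that, for all $\bt\in\bT$ near $\bv$:
\begin{enumerate}
\item[(a)] $|\ln c_\bv|\lesssim\cL$, $c_\bt\geqslant c_\bv e^{-K|\bm e|\cL}$ and $s_v\geqslant-K\cL$; if $\alpha_v=\infty$, then $|s_v|\lesssim\cL$;
\item[(b)] $\cL+|\partial_\bt^kc_\bt|/c_\bv+|\tilde\partial_j\bm s|\lesssim W$ for $k\leqslant2$, and $|\tilde\partial_j\ln W|\lesssim1$;
\item[(c)] $W^*=W\sum_j\{u_j(1-u_j)\}^{-3/4}$ satisfies $\E W^*<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small compact convex neighbourhood of $\bv$ in $\bT$. Let $\cM$ be the class of smooth positive functions $f(\bt,\bm u)$ which satisfy there
\[
|\ln f|\lesssim\cL,\qquad|\partial_\bt^k\tilde\partial_j^{\,l}f|\lesssim\cL^kf\quad(k+l\leqslant2,\ l\leqslant1).
\]
This class contains $u_j$, $1-u_j$ and $-\ln u_j$. It is closed under sums, products, powers with a smooth exponent $a(\bt)$, and averages of members with common constants. Let $\mathcal P$ be the class of polynomials in $(\varepsilon_v)_{v\in\cT}$ with coefficients in $\cM\cup\{0\}$. We claim that $c_\bt\in\mathcal P$.

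As in \citet{Hofert/Pham:2013}, Fa\`a di Bruno's formula gives
\begin{equation}\label{eq:faa}
-\partial_B\,g_v(t_v)=\sum_\pi|g_v^{(|\pi|)}(t_v)|\prod_{B'\in\pi}(-\partial_{B'}t_v),\qquad
c_\bt=\sum_\pi|\psi_{\theta_0}^{(|\pi|)}(t_0)|\prod_{B'\in\pi}(-\partial_{B'}t_0),
\end{equation}
where $\pi$ runs over the partitions of $B$ and of $\{1,\dots,d\}$, respectively. Since $t_v$ is a sum of terms $g_w(t_w)$ and $\phi_{\theta_v}(u_j)$, all factors are non-negative by induction. For Clayton and Gumbel generators $g_v(t)=(\gamma+t)^{a_v}-\gamma$, so
\[
|g_v^{(k)}(t)|=a_v(1-a_v)\cdots(k-1-a_v)(\gamma+t)^{a_v-k},\qquad 1-a_v=\varepsilon_v/\theta_v\in\mathcal P .
\]

\emph{Clayton.} Up to an additive constant, $1+t_v$ is a sum of terms $(1+t_w)^{a_w}$ and $u_j^{-\theta_v}$, each between $1$ and $1+t_v$. By induction $1+t_v\in\cM$, and \eqref{eq:faa} gives the claim.

\emph{Gumbel.} By induction $t_v\in\cM$. Put $x_v=-\ln C^v\in\cM$. Since $\psi_{\theta_0}(t)=\exp(-t^{a_0})$, it remains to show that $e^{-x_0}\in\cM$. With $x_v^*=\max_{j\in D_v}x_j$,
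\[
x_v/x_v^*=\Big\{\sum\nolimits_{\bar w=v}(x_w^*/x_v^*)^{\theta_v}(x_w/x_w^*)^{\theta_v}\Big\}^{1/\theta_v}.
\]
By induction this ratio is at least one, and it is bounded together with its $\bt$-derivatives. Hence $|\partial_\bt^kx_0|\lesssim\cL$. Moreover $\tilde\partial_jx_0=-(1-u_j)\,\partial x_0/\partial x_j$. The last derivative is a product of factors $(x_w/x_{\bar w})^{\theta_{\bar w}-1}$, so it lies in $\cM$ and is at most one. Thus $|\tilde\partial_jx_0|\leqslant1$ and $|\partial_\bt\tilde\partial_jx_0|\lesssim\cL$, as required.

\emph{Joe.} Put $q_v=e^{-t_v}$ and $P_a(q)=1-(1-q)^a$. Then $C_\bt=P_{a_0}(q_0)$, and $q_v$ is the product over the children of $v$ of factors $P_{a_w}(q_w)$ or $P_{\theta_v}(u_j)$. If $q,1-q\in\cM$, then $1-P_a(q)\in\cM$ and $P_a(q)=aq\int_0^1\{1-y+y(1-q)\}^{a-1}dy\in\cM$. Also $1-\prod_if_i=\sum_i(1-f_i)\prod_{l<i}f_l$. Hence $q_v,1-q_v\in\cM$ for all $v$. As $P_a^{(k)}(q)=a(1-a)\cdots(k-1-a)(1-q)^{a-k}$, the claim follows from Fa\`a di Bruno's formula applied to these compositions.

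\emph{Frank.} The same product form holds, with $P_{a_w}(q)$ replaced by $P_{a_w}\{(1-e^{-\theta_w})q\}/(1-e^{-\theta_{\bar w}})$, leaf factors $(1-e^{-\theta_vu_j})/(1-e^{-\theta_v})$, and $C_\bt=-\theta_0^{-1}\ln\{1-(1-e^{-\theta_0})q_0\}$. So $c_\bt$ is smooth in $(\bt,\bm u)$ on the closed cube. All terms of its expansion are non-negative, and the term in which every function below the root is differentiated once, and the outer function once, is positive on the closed cube. Hence $c_\bt\in\cM$.

Now write $c_\bt=\sum_{\bm k}f_{\bm k}\prod_{v\in\cT}\varepsilon_v^{k_v}$, with a single term in the Frank case. As $f_{\bm0}=c_\bv$ at $\bv$, we have $f_{\bm0}\in\cM$. Part (a) follows from $c_\bt\geqslant f_{\bm0}$, and from $s_v=\partial\ln f_{\bm0}/\partial\varepsilon_v$ when $\alpha_v=\infty$.

Choose $\bt'$ with positive gaps and $|\bm e(\bt')|\leqslant\eta$. For $|\bm e(\bt)|\leqslant\eta$,
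\[
f_{\bm k}(\bt,\cdot)\leqslant e^{2K\eta\cL}f_{\bm k}(\bt',\cdot)\lesssim e^{2K\eta\cL}c_{\bt'},
\]
where $K$ does not depend on $\eta$. Take $2K\eta<1/(8d)$ and $W=e^{\cL/(8d)}c_{\bt'}/c_\bv$. Then (b) holds. Part (c) follows from H\"older's inequality under $C_{\bt'}$, since the margins are uniform and $1/8+3/4<1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:score}}

Lemma~\ref{lem:dens} gives (i) and the statement on negative parts. It also allows us to differentiate integrals of $c_\bt$ twice, so $\bm s$ and $\partial_\bt^2c_\bv/c_\bv$ are centered, and $\E(\bm s\mid U_j)=\bm0$.

Let $\chi=(\partial_\theta\phi_\theta)\circ\psi_\theta$. For Clayton and Gumbel generators $\theta\chi(t)=(\gamma+t)\ln(\gamma+t)$. For Joe generators
\[
\theta\chi(t)=(e^t-1)\ln(1-e^{-t})=-1+\sum\nolimits_{k\geqslant1}e^{-kt}/\{k(k+1)\}.
\]
Put $\chi_l=(-1)^l\chi^{(l)}$. In these three families,
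\begin{equation}\label{eq:chi}
|\chi_l(t)|\lesssim(\gamma+t)^{1-l}\{1+|\ln(\gamma+t)|\}\quad(l\leqslant1),\qquad
0<\chi_l(t)\lesssim(\gamma+t)^{1-l}\quad(l\geqslant2).
\end{equation}
For Gumbel and Joe generators and $l\geqslant2$, also $\chi_l(t)\sim(l-2)!\,t^{1-l}/\theta$ as $t\to0$.

Two leaves with lowest common ancestor $v$ have the Archimedean copula $C_{\theta_v}$. Integrating a linear relation between the scores would therefore give $\partial_\theta C_\theta\equiv0$ at some $\theta=\vartheta_v$. This forces $\chi$ to be additive, whereas it is strictly convex in the three families above. For Frank generators it contradicts $c_\theta(0,0)=\theta/(1-e^{-\theta})$. So the scores are linearly independent.

Now fix $v$ with $\alpha_v<\infty$, and drop the subscript from $\vartheta_v,m_v,\alpha_v,D_v,V_v$. Put $\kappa=\gamma/\vartheta$, so that $\alpha=(m+\kappa)/(m-1)$, and write $\bm u=(\bm u_D,\bm u')$. Let $w_1,\dots,w_m$ be the children of $v$ after collapsing; none of them is tied. Put
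\[
y_i=\phi_\vartheta(C^{w_i}),\qquad t=y_1+\dots+y_m,\qquad Y=V(\gamma+t).
\]
As the $g_w$ are increasing and subadditive, $y_i$ lies between the maximum and the sum of the $\phi_\vartheta(u_j)$, $j\in D_{w_i}$. In particular $|\ln(\gamma+y_i)|+|\ln(\gamma+t)|\lesssim\cL$.

Given $V$, the $m$ blocks $\bm U_{D_{w_i}}$ and $\bm U'$ are independent, block $i$ has distribution function $e^{-Vy_i}$, and $V\phi_\vartheta(U_j)$ is standard exponential for $j\in D$. Hence $Y$ has moments of all orders, and
\begin{equation}\label{eq:small}
\Prob(Vy_i\leqslant\delta\mid V)\leqslant\delta,\qquad
\Prob(Y\leqslant\delta)\lesssim\delta^{m+\kappa},\qquad
\E(Y^{1-m};Y\leqslant\delta)\lesssim\delta^{1+\kappa}.
\end{equation}

\emph{Step 1: the heavy part of the score.} Write $C_\bv=\mathcal C(t,\bm u')$, where $\mathcal C(t,\bm u')=\E(e^{-Vt};\bm U'\leqslant\bm u')$. Raise by the same amount the parameters of $v$ and of the nodes collapsed into it. The score in this direction differs from $s_v$ by scores of untied nodes, which are $O(\cL)$. Differentiating $\phi_\theta(C^v)=\sum_i\phi_\theta(C^{w_i})$ shows that the derivative of $C_\bt$ in this direction is
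\begin{equation}\label{eq:dotC}
\E\Big[V\Big\{\chi(t)-\sum\nolimits_i\chi(y_i)\Big\}e^{-Vt};\ \bm U'\leqslant\bm u'\Big].
\end{equation}
This includes the case of a tied root, where $V=1$ and $\bm u'$ is empty.

Let $b_k=\sum_{|\pi|=k}\prod_{B\in\pi}(-\partial_Bt)\geqslant0$, with $\pi$ running over partitions of $D$. Note that $b_k=0$ for $k<m$. Then
\[
\partial_De^{-Vt}=e^{-Vt}\sum_kb_kV^k,\qquad
\partial_D\{V\chi(t)e^{-Vt}\}=e^{-Vt}\sum_kb_k\sum_{l=0}^k\binom kl\chi_l(t)V^{k-l+1}.
\]
Divide the second expression by the first. By \eqref{eq:chi}, the terms with $l\leqslant1$ contribute $O\{(1+Y)\cL\}$. Let $\tilde R\geqslant0$ be the contribution of the terms with $l\geqslant2$. We claim that
\begin{equation}\label{eq:Rbound}
\tilde R\lesssim1+Y^{1-m}.
\end{equation}
If $Y\geqslant1$, this is immediate from \eqref{eq:chi}. If $Y<1$, it suffices to show that $b_k\lesssim(\gamma+t)^{k-m}b_m$, for then $b_k\chi_lV^{k-l+1}\lesssim b_mV^mY^{k-l+1-m}\leqslant b_mV^mY^{1-m}$.

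We have $b_k=\sum_{k_1+\dots+k_m=k}\prod_ib_{ik_i}$, where $b_{ik}$ is defined from $y_i$ as $b_k$ is from $t$. So it is enough to show that $b_{ik}\lesssim(\gamma+y_i)^{k-1}b_{i1}$. This is trivial if $w_i$ is a leaf. Otherwise $y_i=g_w(t_w)$ with $w=w_i$ and $a_w<1$, and
\[
|g_w^{(l)}(t_w)|\asymp(\gamma+t_w)^{a_w-l},\qquad\gamma+y_i\asymp(\gamma+t_w)^{a_w}.
\]
For Joe generators, these relations hold because $Y<1$ and $V\geqslant1$ keep $t_w$ bounded, because $g_w(t)\sim t^{a_w}$ at zero with all derivatives, and because no derivative of $g_w$ vanishes. Thus $\prod_{r\leqslant k}|g_w^{(l_r)}|\lesssim(\gamma+y_i)^{k-1}|g_w^{(l_1+\dots+l_k)}|$. Expanding $b_{ik}$ and $b_{i1}$ by \eqref{eq:faa} and comparing term by term proves \eqref{eq:Rbound}.

The term $\chi(y_i)$ in \eqref{eq:dotC} is treated by the same calculation applied to block $i$ alone. There $m=1$, so its whole contribution is $O\{(1+Y)\cL\}$. Differentiating \eqref{eq:dotC} in $\bm u$ and dividing by $c=c_\bv$ takes conditional expectations given $\bm U$. Therefore $s_v-R$ has moments of all orders, where $R=\E(\tilde R\mid\bm U)=f/c$ and
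\[
c=\sum_kb_kA_k,\qquad f=\sum_kb_k\sum_{l=2}^k\binom kl\chi_l(t)A_{k-l+1},\qquad
A_k=(-\partial_t)^k\partial_{D^c}\,\mathcal C(t,\bm u').
\]
It suffices to prove (ii) and (iii) for $R$.

\emph{Step 2: rescaling.} Given a large $x$, define $\delta$ and $\rho$ by $x=\delta^{1-m}$ and $\delta=\rho^\vartheta$. Then $x^{1-\alpha}=\delta^{1+\kappa}$. Substitute $\bm u_D=\bm1-\rho\bm\xi$ for Gumbel and Joe generators, and $\bm u'=\rho\bm\xi$ for Clayton generators. Let $\mathcal J$ be the Jacobian. Let $B_M=B_M^v(x)$ be the set of $\bm u$ for which the coordinates of $\bm\xi$ lie in $[1/M,M]$ and the unscaled coordinates lie in $[1/M,1-1/M]$. We claim that, locally uniformly in the new variables,
\begin{equation}\label{eq:local}
\mathcal Jf/\delta^{1+\kappa}\to f^0>0,\qquad\mathcal Jc/\delta^{m+\kappa}\to c^0,
\end{equation}
where $c^0/f^0$ is homogeneous in $\bm\xi$ of degree $(m-1)\vartheta$.

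For Gumbel and Joe generators, $\rho^{-\theta}\phi_\theta(1-\rho\xi)\to\xi^\theta$ and $\rho^{-1}\{1-\psi_\theta(\rho^\theta t)\}\to t^{1/\theta}$ locally uniformly, with all derivatives. By composition, $t/\delta$ converges in the same sense to a function $t^0(\bm\xi)$, homogeneous of degree $\vartheta$, with positive first derivatives. So $\mathcal Jb_k/\delta^k\to b_k^0$, which is homogeneous of degree $k\vartheta-|D|$, and $b^0_{|D|}>0$. The $A_k$ are positive and continuous up to $t=0$. Indeed, either $\mathcal C=e^{-t}$, or $t$ enters $\mathcal C$ added to a positive contribution from the siblings of $v$. This gives \eqref{eq:local} with
\[
c^0=b_m^0A_m(0,\bm u'),\qquad f^0=\vartheta^{-1}A_1(0,\bm u')\sum\nolimits_k(k-2)!\,b_k^0\,(t^0)^{1-k}.
\]

For Clayton generators, $\rho^\theta\phi_\theta(\rho\xi)=\xi^{-\theta}-\rho^\theta$ and $\rho^{-1}\psi_\theta(t/\rho^\theta)=(\rho^\theta+t)^{-1/\theta}$. Hence $\rho^{-1}\mathcal C(t/\delta,\rho\bm\xi)$ converges with all derivatives to the function $\mathcal C^0(t,\bm\xi)$ built from $\xi^{-\theta}$ and $t^{-1/\theta}$. As $v$ has a sibling, the convergence is locally uniform up to $t=0$. Since $\rho=\delta^\kappa$,
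\[
\mathcal JA_k/\delta^{k+\kappa}\to A_k^0(\bm\xi)=(-\partial_t)^k\partial_{D^c}\,\mathcal C^0(0,\bm\xi).
\]
The function $A_k^0$ is homogeneous of degree $1+k\vartheta-|D^c|$. It is positive, because in its expansion as in \eqref{eq:faa} all terms are non-negative and the term of the finest partition is positive. This gives \eqref{eq:local} with $c^0=b_mA_m^0$ and $f^0=A_1^0\sum_kb_k\chi_k(t)$.

In both cases it follows that
\begin{equation}\label{eq:inside}
x^{\alpha-1}\E\{(R-x)_+;\bm U\in B_M\}=\delta^{-1-\kappa}\int_{B_M}(f-xc)_+\,d\bm u\to\int(f^0-c^0)_+,
\end{equation}
the last integral being over the rescaled box. By homogeneity, it is positive for large $M$.

\emph{Step 3: the complement of $B_M$.} For fixed $K$, we show that
\begin{equation}\label{eq:tight}
\lim_{M\to\infty}\limsup_{\delta\to0}\ \delta^{-m-\kappa}\,\Prob(Y\leqslant K\delta,\ \bm U\notin B_M)=0.
\end{equation}
By \eqref{eq:small}, the conditional probability of $Y\leqslant K\delta$ is at most $(K\delta)^m$ given $(V,\bm U')$, and at most $(K\delta)^{m-1}$ given $V$ and one block. Also $\Prob(U_j>u\mid V)\leqslant V\phi_\vartheta(u)$ for $j\in D$.

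For Gumbel and Joe generators, the first bound lets us restrict to $V\in[1/N,N]$ and $U_j\in[1/N,1-1/N]$ for $j\notin D$, at a cost that vanishes as $N\to\infty$. Let $j\in D$. Then $Y\leqslant K\delta$ implies $(1-U_j)^\vartheta\leqslant\phi_\vartheta(U_j)\leqslant KN\delta$, so $1-U_j\leqslant M\rho$ for large $M$. Moreover $\Prob(1-U_j<\rho/M\mid V)\leqslant2NM^{-\vartheta}\delta$ for small $\delta$. Together with the second bound, this proves \eqref{eq:tight}.

For Clayton generators, $Y\leqslant K\delta$ implies $V\leqslant K\delta$, which has probability $O(\delta^\kappa)$. Let $j\in D$. The event $U_j>1-1/M$ contributes $O\{\delta^{m+\kappa}\phi_\vartheta(1-1/M)\}$. The event $U_j<1/M$ forces $V\leqslant K\delta M^{-\vartheta}$ and contributes $O(\delta^{m+\kappa}/M)$. Now let $j\notin D$. Then $\Prob(U_j<\rho/M)=\delta^\kappa/M$. Finally, take $i\in D$ and let $\theta$ be the parameter of the pair $(U_i,U_j)$. Since $\Prob(U_i\leqslant\rho\mid V,\bm U')\geqslant e^{-K}$ when $V\leqslant K\delta$,
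\[
\Prob(V\leqslant K\delta,\,U_j>M\rho)\leqslant e^K\Prob(U_i\leqslant\rho,\,U_j>M\rho)\leqslant e^K\delta^\kappa\{1-(1+M^{-\theta})^{-1/\theta}\}.
\]
Multiplying the last two bounds by $(K\delta)^m$ completes the proof of \eqref{eq:tight}.

\emph{Step 4: conclusion.} By Jensen's inequality, \eqref{eq:Rbound} and \eqref{eq:small}, for large $x$ and any $\eta>0$,
\begin{align*}
\E\{(R-x)_+;\bm U\notin B_M\}&\lesssim\E(Y^{1-m};\,Y\leqslant K\delta,\,\bm U\notin B_M)\\
&\lesssim(\eta\delta)^{1+\kappa}+(\eta\delta)^{1-m}\,\Prob(Y\leqslant K\delta,\,\bm U\notin B_M).
\end{align*}
By \eqref{eq:tight}, therefore,
\begin{equation}\label{eq:outside}
\lim_{M\to\infty}\limsup_{x\to\infty}\ x^{\alpha-1}\E\{(R-x)_+;\bm U\notin B_M\}=0.
\end{equation}
With \eqref{eq:inside}, this shows that $x^{\alpha-1}\int_x^\infty\Prob(R>y)\,dy$ has a finite positive limit. The monotone density theorem gives (ii).

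By \eqref{eq:outside}, $\limsup_xx^{\alpha}\Prob\{R>2x,\,\bm U\notin B_M^v(x)\}\to0$ as $M\to\infty$. If $v\neq w$, then $D_v\neq D_w$, so some coordinate is rescaled for one node and not for the other. For fixed $M$, the sets $B_M^v(x)$ and $B_M^w(y)$ are thus disjoint once $x$ and $y$ are large. This proves (iii).\qed

\subsection{Proof of Lemma~\ref{lem:Q}}

Drop the subscript $v$. We have $\Lambda(z)=zS+\sum_l\{\ln(1+zX_l)-zX_l\}$, where $S$ is the compensated sum of the points. This function is strictly concave, and $\Lambda(z)/z\to-\infty$ since $\sum_lX_l=\infty$. So $Q=0$ if and only if $S\leqslant0$. As $S$ is centered and $\alpha$-stable without negative jumps, this has probability $1/\alpha$ \citep{Zolotarev:1986}. Given $X_2,X_3,\dots$, the point $X_1$ has a density, and $Q$ is strictly increasing in $X_1$ wherever it is positive. Hence there is no other atom.

Put $y_l=zX_l/(1+zX_l)$, $\varphi(y)=-\ln(1-y)-y$, $T(z)=z\Lambda'(z)$ and $B(z)=\Lambda(z)-T(z)=\sum_l\varphi(y_l)$. Then $B$ increases from $0$ to $\infty$ with $zB'(z)=\sum_ly_l^2$. For $z>0$, $T(z)\leqslant0$ if and only if $B(z)\geqslant Q/2$. Therefore
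\[
\lambda^{-1}e^{-\lambda Q/2}=\int_0^\infty e^{-\lambda B(z)}\,\ind\{T(z)\leqslant0\}\sum\nolimits_ly_l^2\ \frac{dz}z .
\]
The points $zX_l$ have intensity $z^\alpha\nu$. Writing $y=x/(1+x)$, Mecke's formula gives
\begin{equation}\label{eq:mecke}
\lambda^{-1}\E e^{-\lambda Q/2}=\frac1\alpha\int y^2e^{-\lambda\varphi(y)}\mu((-\infty,-y])\,\nu(dx),
\end{equation}
where $\mu(\cdot)=\int_0^\infty\E\{e^{-\lambda B(z)};T(z)\in\cdot\}\,d(z^\alpha)$. Moreover $\E e^{\beta T(z)-\lambda B(z)}=e^{z^\alpha\Psi(\beta)}$, where
\[
\Psi(\beta)=\int\{e^{(\beta+\lambda)y}(1-y)^\lambda-1-\beta x\}\,\nu(dx)
=\frac{\alpha\Gamma(-\alpha)\Gamma(\alpha+\lambda)}{\Gamma(\lambda)}\,{}_1F_1(-\alpha;\lambda;\beta+\lambda).
\]
Indeed, the coefficient of $(\beta+\lambda)^k/k!$ is the beta integral $\alpha\Gamma(k-\alpha)\Gamma(\alpha+\lambda)/\Gamma(k+\lambda)$, after integration by parts when $k\leqslant1$. The function $\Psi$ is convex with $\Psi(0)<0<\Psi(-\lambda)$, so its only negative zero is $-b=x_\lambda-\lambda$.

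Thus $\mu$ is the potential measure of a killed L\'evy process with exponent $\Psi$ and no negative jumps. Such a measure has density $e^{bt}/|\Psi'(-b)|$ on $t<0$ \citep[Corollary~8.9]{Kyprianou:2014}. So \eqref{eq:mecke} equals $\Psi''(-b)/\{\alpha b|\Psi'(-b)|\}$. Kummer's differential equation gives $x_\lambda\Psi''(-b)+b\Psi'(-b)=0$, and the result follows.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Until Step~5, the observations have copula $C_\bv$ and $\bm h=\bm0$. Let $\mathcal F$ be the class of concave $C^1$ functions $F$ on $\mathbb R$ such that $F(0)=0$, $|F'(x)-1|\lesssim\min(1,|x|)$ and $F''(0)$ exists. Put $\bm s_i=\bm s(\bm U_i)$, let $S_v$ be the compensated sum of the $X_{vl}$, and define, for $\bm z\in\mathbb R^{\cI}$,
\begin{align*}
\Lambda_n^F(\bm z)&=\sum\nolimits_iF(\bm z^\top\bm R_n^{-1}\bm s_i),\\
\Lambda^F(\bm z)&=\bm z^\top\bm G+\tfrac12F''(0)\,\bm z^\top\bm J\bm z+\sum\nolimits_{v\in\cI_<}\Big[z_vS_v+\sum\nolimits_l\{F(z_vX_{vl})-z_vX_{vl}\}\Big].
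\end{align*}

\begin{lemma}\label{lem:array}
For $F\in\mathcal F$, $\Lambda_n^F\rightsquigarrow\Lambda^F$ in the topology of locally uniform convergence.
\end{lemma}

\begin{proof}
Let $\bm X_n=\bm R_n^{-1}\bm s$, and let $\nu$ be the measure that puts $\nu_v$ on the $v$th positive half-axis, $v\in\cI_<$. By Proposition~\ref{prop:score}, $n\Prob(\bm X_n\in\cdot)\to\nu$ weakly outside each ball around zero, and $\limsup_nn\E(|\bm X_n|;|\bm X_n|>M)\to0$ as $M\to\infty$. We check that
\begin{equation}\label{eq:trunc}
\lim_{\eta\to0}\limsup_n\big|n\E(\bm X_n\bm X_n^\top;|\bm X_n|\leqslant\eta)-\bm J\big|=0.
\end{equation}
On $\cI_>$ this follows from dominated convergence. For $v\in\cI_<$ the diagonal entry is $O(\eta^{2-\alpha_v})$, and the Cauchy--Schwarz inequality controls the rest of the row.

Let $v\in\cI_=$. Then $\E(s_v^2;|s_v|\leqslant x)\sim2\sigma_v\ln x$, so truncation at $\sqrt n$ and at $\eta r_{nv}$ both give $\{1+o(1)\}\sigma_v\ln n$. The event $|\bm X_n|>\eta$ has probability $O(1/n)$, so removing it changes the first truncated moment by $O(1)$. Hence the diagonal entry tends to one. For $w\in\cI_>$, H\"older's inequality gives $\E|s_vs_w|<\infty$, so the $(v,w)$ entry tends to zero. For another $w\in\cI_=$, use
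\[
|s_vs_w|\leqslant\epsilon(s_v^2+s_w^2)+\epsilon^{-1}\min(|s_v|,|s_w|)^2 .
\]
By Proposition~\ref{prop:score}(iii), the minimum has tail $o(x^{-2})$, hence truncated second moment $o(\ln n)$. Letting $\epsilon\to0$ completes the proof of \eqref{eq:trunc}.

It follows that $n\E f(\bm X_n)\to\operatorname{tr}(\bm B\bm J)+\int f\,d\nu$ for every continuous $f$ with $|f(\bm x)|\lesssim|\bm x|$ and $f(\bm x)=\bm x^\top\bm B\bm x+o(|\bm x|^2)$ at zero. Take $f(\bm x)=e^{\mathrm i\Phi(\bm x)}-1-\mathrm i\nabla\Phi(\bm0)^\top\bm x$, where $\Phi$ is a linear combination of functions $F(\bm z^\top\bm x)$. Since $\E\bm X_n=\bm0$, the characteristic functions of the finite-dimensional distributions of $\Lambda_n^F$ converge to those of $\Lambda^F$. Finitely many values of a concave function bound its Lipschitz constant on a ball, which gives tightness.
\end{proof}

Apart from Lemma~\ref{lem:array}, Steps 1--4 use only two properties of the sample:
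\begin{equation}\label{eq:lln}
\frac1n\sum_if(\bm U_i)\overset{P}{\to}\E f\ \text{ for continuous $f$ with $|f|\lesssim W$},\qquad\max_i\cL(\bm U_i)=o_P(\sqrt n).
\end{equation}

\emph{Step 1: consistency.} Let $\lambda_\theta=-\phi_\theta'/\phi_\theta$. In all four families,
\[
\theta\leqslant\lambda_\theta(u)\leqslant(1+\theta)/\{u(1-u)\}.
\]
Indeed, $\lambda_\theta=\theta/\{u(1-u^\theta)\}$ for Clayton and $\lambda_\theta=\theta/(u|\ln u|)$ for Gumbel generators. In the other two families $q=e^{-\phi_\theta}\geqslant u$ and $q'/(1-q)\leqslant\lambda_\theta\leqslant q'/\{q(1-q)\}$, where $q'/(1-q)$ is $\theta/(1-u)$ for Joe and $\theta/(1-e^{-\theta(1-u)})$ for Frank generators.

The frailty representation gives $c_\bt(\bm u)=\E\prod_j\lambda_{\theta_{\bar j}}(u_j)E_je^{-E_j}$ with $E_j=V_{\bar j}\phi_{\theta_{\bar j}}(u_j)$. The largest parameter $\theta_{\max}$ is attained at a node with two leaf children $j$ and $k$. For these,
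\[
E_jE_ke^{-E_j-E_k}\leqslant\frac{E_jE_k}{(E_j+E_k)^2}\leqslant e^{-|\ln(E_j/E_k)|}\leqslant e^{-\theta_{\max}|u_j-u_k|}.
\]
Therefore
\begin{equation}\label{eq:global}
\ln c_\bt(\bm u)\leqslant d\ln(1+\theta_{\max})+\cL(\bm u)-\theta_{\max}\min\nolimits_{j\neq k}|u_j-u_k|.
\end{equation}
By \eqref{eq:lln}, there is $N$ such that, with probability tending to one, $\ell_n(\bt)<\ell_n(\bv)$ whenever $\theta_{\max}>N$.

The density extends continuously to the compact closure of $\{\bt\in\bT:\theta_{\max}\leqslant N\}$. This is because the Frank generator and the equivalent Clayton generator $(1+\theta t)^{-1/\theta}$, and their inverses, are smooth at $\theta=0$. The extended model is identified by its bivariate margins. By \eqref{eq:global}, monotone convergence and the positivity of the Kullback--Leibler divergence, each $\bt\neq\bv$ has a compact neighbourhood $O$ such that $\E\max(\sup_O\ln c,-M)<\E\ln c_\bv$ for large $M$. Wald's covering argument and \eqref{eq:lln} now show that both maximizers exist with probability tending to one and are consistent. Fix $\eta_n\to0$ such that both satisfy $|\bm e|\leqslant\eta_n$ with probability tending to one.

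\emph{Step 2: linearization of the density.} Put $\Delta_\bt=c_\bt/c_\bv-1$. For $F\in\mathcal F$, uniformly over $\bt\in\bT$ with $|\bm e|\leqslant\eta_n$,
\begin{equation}\label{eq:lin}
\sum\nolimits_iF\{\Delta_\bt(\bm U_i)\}=\sum\nolimits_iF(\bm e^\top\bm s_i)+o_P(n|\bm e|^2).
\end{equation}
To see this, let $|\bm e|\leqslant\eta$, let $\ddot c_\bt$ be the Hessian of $c_\bt$ in the gaps, and let $W_\eta=\sup_{|\bm e|\leqslant\eta}|\ddot c_\bt-\ddot c_\bv|/c_\bv\lesssim W$. Taylor's formula and Lemma~\ref{lem:dens} give
\begin{gather*}
\big|\Delta_\bt-\bm e^\top\bm s-\tfrac12\bm e^\top(\ddot c_\bv/c_\bv)\bm e\big|\leqslant|\bm e|^2W_\eta,\\
\big|F(\Delta_\bt)-F(\bm e^\top\bm s)-(\Delta_\bt-\bm e^\top\bm s)\big|\lesssim|\bm e|^2W\min(1,\eta W).
\end{gather*}
The function $\ddot c_\bv/c_\bv$ is centered, and the means of $W_\eta$ and $W\min(1,\eta W)$ tend to zero with $\eta$. So \eqref{eq:lin} follows from \eqref{eq:lln}.

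\emph{Step 3: rates.} The function $\omega(x)=x^2/(1+|x|)$ is convex and Lipschitz, $\ln(1+x)\leqslant x-\omega(x)/2$ for $x>-1$, and $\omega(ax)\geqslant a^2\omega(x)$ for $0\leqslant a\leqslant1$. By linear independence of the scores, $\E\omega(\bm a^\top\bm s)$ is bounded away from zero on the unit sphere. The corresponding sample means converge uniformly there, as $\omega$ is Lipschitz. So, with probability tending to one, $\sum_i\omega(\bm e^\top\bm s_i)\geqslant n|\bm e|^2/K$ for all $|\bm e|\leqslant1$.

Apply \eqref{eq:lin} to $x-\omega(x)/2$ and absorb the remainder with this bound. With $F_1(x)=x-\omega(x)/4$, we obtain, with probability tending to one,
\[
\ell_n(\bt)-\ell_n(\bv)\leqslant\Lambda_n^{F_1}(\bm R_n\bm e)\qquad\text{whenever }|\bm e|\leqslant\eta_n .
\]
Almost surely $\Lambda^{F_1}(\bm z)\to-\infty$ as $|\bm z|\to\infty$. This holds because $\bm J$ is positive definite on $\cI_>\cup\cI_=$, and $\sum_l\omega(zX_{vl})/|z|$ increases to $\sum_lX_{vl}=\infty$ for $v\in\cI_<$. By Lemma~\ref{lem:array}, for large $M$ and $n$, $\Lambda_n^{F_1}$ is negative on $|\bm z|=M$ with probability close to one. Being concave and zero at the origin, it is then negative on $|\bm z|\geqslant M$. Since $\bv\in\bT_\circ$, both $\bm R_n\bm e(\hat\bt_\bullet)$ and $\bm R_n\bm e(\hat\bt_\circ)$ are $O_P(1)$.

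\emph{Step 4: the limit.} Let $F_2(x)=\ln(1+x)$ for $x\geqslant-1/2$, continued by its tangent. Then $F_2\in\mathcal F$ and $\Lambda^{F_2}=\Lambda$ on $\cA$. Put $\bm z=\bm R_n\bm e(\bt)$. Within $|\bm z|\leqslant M$ and for large $n$, the sets $\bT$ and $\bT_\circ$ correspond exactly to $\cA$ and $\cA_\circ$, and $|\bm e|=O(n^{-1/2})$. By Lemma~\ref{lem:dens}(a) and \eqref{eq:lln}, all the $\Delta_\bt(\bm U_i)$ are then at least $-1/2$, with probability tending to one. Hence \eqref{eq:lin} gives
\begin{equation}\label{eq:LAN}
\ell_n(\bt)-\ell_n(\bv)=\Lambda_n^{F_2}(\bm z)+o_P(1)\rightsquigarrow\Lambda(\bm z),
\end{equation}
uniformly on compact subsets of $\cA$.

The function $\Lambda\leqslant\Lambda^{F_1}$ is strictly concave, so it has a unique maximizer on each face of $\cA$. Such a maximizer $\bm z$ is determined by the set $P=\{v:v\notin\cT\text{ or }z_v>0\}$. With $P'=P\setminus\cI_<$, its value is
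\[
\tfrac12\bm G_{P'}^\top(\bm J_{P'P'})^{-1}\bm G_{P'}+\sum\nolimits_{v\in P\cap\cI_<}\sup\Lambda_v,
\]
and each supremum in the sum is positive. Two different sets $P$ almost surely give different values. If they differ in $\cI_<$, this follows from independence and Lemma~\ref{lem:Q}. Otherwise the difference is a non-zero quadratic form in a non-degenerate Gaussian vector. So $\bm Z_\circ$ is unique as well. Step~3, \eqref{eq:LAN} and the argmax continuous mapping theorem prove the result under $C_\bv$.

\emph{Step 5: local alternatives.} By \eqref{eq:LAN}, $\ell_n(\bv_n)-\ell_n(\bv)\rightsquigarrow\Lambda(\bm h)$, jointly with the statistics of the theorem. The variable $e^{\Lambda(\bm h)}$ is the density of the law of $\bm G$ and the Poisson processes with parameter $\bm h$, relative to their law with parameter $\bm0$. This is clear for $\bm G$. For the points above $\eta$, the density is the exponential of the bracket in \eqref{eq:Lambdav} at $z=h_v$. These densities form a uniformly integrable martingale as $\eta\downarrow0$, since the independent factor due to $(\eta,1]$ has second moment at most $\exp\{h_v^2\int_0^1x^2\nu_v(dx)\}$. Le Cam's first and third lemmas \citep[Lemma~6.4 and Theorem~6.6]{vdV:1998} now give contiguity and the stated limit.\qed

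\subsection{Proof of Corollaries~\ref{cor:regular}--\ref{cor:two}}

By Proposition~\ref{prop:score}, $\E s_v^2<\infty$ if and only if $\alpha_v>2$. With \eqref{eq:alpha}, this gives the list in Corollary~\ref{cor:regular}. If all indices exceed two, then $\bm R_n=\sqrt n\,\bm I$ and $\bm J$ is the non-singular Fisher information. Up to a term free of $\bm z$, $-2\Lambda(\bm z)$ is then $(\bm Z-\bm z)^\top\bm J(\bm Z-\bm z)$ with $\bm Z=\bm J^{-1}\bm G\sim\mathcal N(\bm h,\bm J^{-1})$. This is the representation of \citet{PTPR:2024}, written in the gaps. If some index is at most two, the log-density has no square integrable Lipschitz constant, since a multiple of that constant would dominate the score.

For $\alpha_v\leqslant2$, the coordinate $z_v$ enters \eqref{eq:Lambda} only through a separate, independent summand, namely $z_vG_v-z_v^2/2$ or $\Lambda_v(z_v)$. Twice the supremum of this summand is a variable $Q_v\sim\cQ_{\alpha_v}$. Imposing $z_v=0$ for $v\in S$ lowers the supremum of $2\Lambda$ by $\sum_{v\in S}Q_v$, which proves Corollary~\ref{cor:pivot}.

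Corollary~\ref{cor:two} follows from this and Lemma~\ref{lem:Q} if $\alpha_1\leqslant2$. If $\alpha_1>2$, then $\cA$ is a half-plane with boundary $\cA_\circ$, and the Gaussian representation gives $\cQ_2$.\qed

\subsection{Proof of Theorem~\ref{thm:ranks}}

We follow the linearization of rank statistics used by \citet{RSZ:1972} and \citet{GGR:1995}. Put $d_{ij}=\operatorname{logit}\hat U_{ij}-\operatorname{logit}U_{ij}$. Writing uniform order statistics as ratios of sums of exponential variables, the strong law gives $\max_{i,j}|d_{ij}|=O_P(1)$. In particular $\max_{i,j}\{U_{ij}(1-U_{ij})\}^{-1}=O_P(n)$. The empirical process $\mathbb G_{nj}$ of the $j$th coordinate satisfies $\sup_u|\mathbb G_{nj}(u)|/\{u(1-u)\}^{1/4}=O_P(1)$ \citep[Example~19.12]{vdV:1998}. Hence $|d_{ij}|\leqslant O_P(n^{-1/2})\{U_{ij}(1-U_{ij})\}^{-3/4}$. By Lemma~\ref{lem:dens}(b), uniformly in $i$,
\begin{equation}\label{eq:rank}
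W(\hat{\bm U}_i)\leqslant O_P(1)\,W(\bm U_i),\qquad|\bm s(\hat{\bm U}_i)-\bm s_i|\leqslant O_P(n^{-1/2})\,W^*(\bm U_i).
\end{equation}
The first bound and uniform continuity on compact sets give the law of large numbers in \eqref{eq:lln} for the $\hat{\bm U}_i$. Also $\max_i\cL(\hat{\bm U}_i)=O(\ln n)$.

It remains to adapt Lemma~\ref{lem:array}. Put $\bm y_i=\bm R_n^{-1}\{\bm s(\hat{\bm U}_i)-\bm s_i\}$. For $F\in\mathcal F$ and fixed $\bm z$, the use of ranks changes $\Lambda_n^F(\bm z)$ by $\bm z^\top\sum_i\bm y_i$, up to an error at most
\[
O_P(1)\,\frac1n\sum\nolimits_iW^*(\bm U_i)\min\{1,n^{-1/2}W^*(\bm U_i)\}=o_P(1).
\]
If $\alpha_v\leqslant2$, then \eqref{eq:rank} gives $\sum_iy_{iv}=O_P(\sqrt n/r_{nv})=o_P(1)$.

Let $v\in\cI_>$. The observations outside a compact set $O\subset(0,1)^d$ contribute at most $O_P(1)\,n^{-1}\sum_iW^*(\bm U_i)\ind\{\bm U_i\notin O\}$ to $\sum_iy_{iv}$, which is small when $O$ is large. By Taylor's formula, those in $O$ contribute
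\[
\frac1n\sum_{i,j}\ind\{\bm U_i\in O\}\frac{\partial s_v}{\partial u_j}(\bm U_i)\,\mathbb G_{nj}(U_{ij})+o_P(1)=n^{-1/2}\sum_i\zeta_v^O(\bm U_i)+o_P(1),
\]
where $\zeta_v^O$ is $\zeta_v$ with the integral restricted to $O$. The equality is the H\'ajek projection of a V-statistic with bounded kernel. The $L^4$ norm of $\ind\{U_j\leqslant u\}-u$ is at most $\{u(1-u)\}^{1/4}$. So Minkowski's inequality and $\E W^*<\infty$ show that $\zeta_v^O\to\zeta_v$ in $L^4$ as $O$ increases to the cube. Altogether,
\[
\sum\nolimits_i\bm y_i=n^{-1/2}\sum\nolimits_i\bm\zeta(\bm U_i)+o_P(1).
\]

The vector $\bm\zeta$ is centered, has a fourth moment, and is a sum of functions of single coordinates. Since $\E(\bm s\mid U_j)=\bm0$, it is uncorrelated with $s_v$ for $v\in\cI_>$. Append $n^{-1/2}\bm\zeta$ to $\bm X_n$ in the proof of Lemma~\ref{lem:array}, and treat its coordinates like those in $\cI_>$. The rank version of $\Lambda_n^F(\bm z)$ then converges to $\Lambda^F(\bm z)+\bm z^\top\bm G'$, jointly with the original version, and $\bm G'$ is independent of $\bm G$ and the Poisson processes.

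Steps 1--4 now apply as they stand. Step~5 applies with the likelihood ratio of the $\bm U_i$, whose limit does not involve $\bm G'$. Finally $G_v'=0$ when $\alpha_v\leqslant2$, so the proof of Corollary~\ref{cor:pivot} is unaffected.\qed

\end{document}
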